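\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Non-topological solutions in arbitrary rank]
{Existence of non-topological solutions for Chern--Simons systems of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

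\begin{abstract}
The self-dual Chern--Simons system associated with a simple Lie algebra has a topological solution for every choice of vortex points. Whether it also has non-topological solutions is a long-standing problem, and the known results for general vortex points concern rank at most two. In this paper we prove that non-topological solutions exist for every simple Lie algebra and every configuration of vortices. We also show that almost all flux vectors slightly above that of the Toda system are attained.
\end{abstract}

\maketitle

\section{Introduction}
Let $K=(K_{ab})$ be the Cartan matrix of a complex simple Lie algebra $\fg$ of rank $r$. For $1\le a\le r$, let $N_a\ge0$ be an integer and let $p_{a1},\dots,p_{aN_a}$ be points of $\R^2$, not necessarily distinct. The subject of this paper is the system
\begin{equation}\label{cs}
\Delta u_a+\sum_{b=1}^rK_{ab}e^{u_b}\Big(1-\sum_{l=1}^rK_{bl}e^{u_l}\Big)=4\pi\sum_{j=1}^{N_a}\delta_{p_{aj}}\quad\textrm{in}\ \R^2,\quad 1\le a\le r.
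\end{equation}
The $p_{aj}$ are called vortex points. The coupling constant has been removed by a dilation, which only moves these points.

The system \eqref{cs} comes from the self-dual equations of the relativistic non-Abelian Chern--Simons--Higgs model, see Dunne \cite{d} and the books \cite{t,y2}. For $r=1$ it is equivalent to the Abelian equation of \cite{hkp,jw}. A solution is \emph{topological} if $e^{u_a}\to\sum_b(K^{-1})_{ab}$ at infinity for every $a$. It is \emph{non-topological} if, for every $a$,
\[
u_a(x)=-2\beta_a\ln|x|+O(1)\quad\textrm{as}\ |x|\to\infty,\qquad\beta_a>1 .
\]
The fluxes of a non-topological solution are
\[
M_a=\int_{\R^2}e^{u_a}\Big(1-\sum_bK_{ab}e^{u_b}\Big)\mathrm{d}x,
\]
and they satisfy $(KM)_a=4\pi(N_a+\beta_a)$. Topological solutions were found in full generality by Yang.

\medskip
\noindent{\bf Theorem A.} \cite{y1} {\em For every $K$ and all vortex points, \eqref{cs} has a topological solution.}
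\medskip

Non-topological solutions are harder to obtain. In rank one, Chae and Imanuvilov constructed them by perturbing solutions of the Liouville equation.

\medskip
\noindent{\bf Theorem B.} \cite{ci} {\em If $r=1$, then \eqref{cs} has non-topological solutions for all vortex points.}
\medskip

Solutions with prescribed flux were later obtained in rank one in \cite{cfl,ckl1}. For systems, the existence of non-topological solutions has been a long-standing open problem, see \cite{alw1,kll}. After the early work \cite{wz} on $SU(3)$, Ao, Lin and Wei treated the three algebras of rank two by perturbing the Toda system with one singular source.

\medskip
\noindent{\bf Theorem C.} \cite{alw1,alw2} {\em Let $r=2$. Suppose that $N_2\sum_jp_{1j}=N_1\sum_jp_{2j}$, or else that $N_1,N_2>1$ and $|N_1-N_2|\ne1$. Then \eqref{cs} has a non-topological solution.}
\medskip

For $SU(3)$, radial solutions were studied in \cite{ckl2,hl}, and Kuo, Lee and Lin \cite{kll} constructed non-radial solutions whose components live at different scales. We know of no existence result for general vortex points when $r\ge3$.

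Our first theorem removes all restrictions on the Lie algebra and on the vortices. Let $w_0$ be the longest element of the Weyl group, and define $a^*$ by $w_0\alpha_a=-\alpha_{a^*}$, where the $\alpha_a$ are the simple roots. For $SU(r+1)$ we have $a^*=r+1-a$. Define $m\in\R^r$ by
\begin{equation}\label{defm}
(Km)_a=N_a+N_{a^*}+2 .
\end{equation}
By \cite{lwy,klnw}, the numbers $4\pi m_a$ are the masses of the solutions of the Toda system
\begin{equation}\label{toda}
\Delta U_a+\sum_bK_{ab}e^{U_b}=4\pi N_a\delta_0\quad\textrm{in}\ \R^2,\qquad\int_{\R^2}e^{U_a}\mathrm{d}x<\infty .
\end{equation}

\begin{theorem}\label{thm1}
Let $K$ be the Cartan matrix of any simple Lie algebra, and let the vortex points be arbitrary. For every small $\e>0$, the system \eqref{cs} has a non-topological solution $u^\e$ with $\beta_a=N_{a^*}+2+O(\e^2)$. Every sequence $\e\to0$ has a subsequence along which
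\[
\e^{-2}e^{u_a^\e(x/\e)}\to e^{U_a(x)}\quad\textrm{uniformly and in}\ L^1(\R^2),
\]
where $U$ solves \eqref{toda}. In particular, there are infinitely many non-topological solutions.
\end{theorem}

The second theorem prescribes all $r$ fluxes.

\begin{theorem}\label{thm2}
There is an open set $\Gamma\subset(0,\infty)^r$ of full measure, depending only on $K$ and $N_1,\dots,N_r$, with the following property. For all vortex points and every compact $\Gamma_0\subset\Gamma$ there is $\e_0>0$ such that, for $\gamma\in\Gamma_0$ and $0<\e<\e_0$, the system \eqref{cs} has a non-topological solution with
\[
M_a=4\pi m_a+\e^2\gamma_a,\qquad1\le a\le r.
\]
If all vortex points coincide, or if there are none, the same holds with $(0,\infty)^r$ in place of $\Gamma$.
\end{theorem}

Thus, for any vortex points, the attained flux vectors fill the cube $4\pi m+(0,s)^r$ up to a set of measure $o(s^r)$ as $s\to0$. We do not treat fluxes far from $4\pi m$, or solutions of mixed type, in which only some components tend to $-\infty$.

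A related construction appears in the paper of Lee, Lin and Yang \cite{lly} on mean field equations with collapsing singular sources. They build solutions around a non-degenerate solution of the limit problem, so that mass remains spread out while the sources collapse. In their reduction, orthogonality is imposed only against the kernel elements that vanish at infinity. The dilation element, which does not vanish there, is eliminated by a logarithmic argument, which they partly trace to \cite{kll}. Our reduction has similar features. Seen from a distance $1/\e$, the vortex points collapse and \eqref{cs} becomes a perturbation of \eqref{toda}. The bounded kernel of the linearized Toda system has dimension $\dim\fg$. We eliminate $r$ directions, those that do not vanish at infinity, by allowing logarithmic growth, and we reduce with respect to the others.

The reduced problem has dimension $\dim\fg-r$, which is $240$ for $E_8$, and we never compute it. As was done in \cite{ci} for $r=1$, we start from exact Toda solutions with the true vortex points, so that the displacement of the vortices causes no error. The reduction is variational, in the sense of \cite{am}, and its leading term is the square of an $L^2$ norm of the Toda density. The main new point is Lemma \ref{proper}: an entropy identity shows that this function is proper as soon as there is one vortex. A minimum then gives Theorem \ref{thm1}. For Theorem \ref{thm2} we combine properness with Sard's theorem and the rotational symmetry of \eqref{toda}. We also need the non-degeneracy of the solutions of \eqref{toda}. For $SU(r+1)$ it is due to Lin, Wei and Ye \cite{lwy}, and we give a proof that covers all types.

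The plan of the paper is the following. Section \ref{sec_pre} fixes notation, and section \ref{sec_app} describes the approximate solutions. The function spaces and the linearized operator are introduced in section \ref{sec_lin}, and the invertibility of this operator is proved in section \ref{sec_inv}. Section \ref{sec_red} studies the reduced energy. Both theorems are proved in section \ref{sec_proof}.

\section{Preliminaries}\label{sec_pre}
We write $\fg=\fn_-\oplus\fh\oplus\fn_+$ and $\fb_\pm=\fh\oplus\fn_\pm$, with Chevalley generators $e_a,f_a,h_a$ and fundamental weights $\omega_a$. Our convention is $K_{ab}=\alpha_a(h_b)$, so that $\alpha_a=\sum_bK_{ab}\omega_b$. The transpose of a Cartan matrix is again a Cartan matrix, so this choice loses nothing. There are $d_a>0$ such that
\[
(x,y)_K=\sum_{a,b}d_aK_{ab}x_ay_b
\]
is a scalar product on $\R^r$. The product of two vectors of $\R^r$ is taken componentwise. For example, $\varrho K\phi$ has components $\varrho_a(K\phi)_a$.

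Let $X\mapsto X^*$ be the conjugate-linear anti-automorphism of $\fg$ with $e_a^*=f_a$, $f_a^*=e_a$ and $h_a^*=h_a$. Put $\fu=\{X:X^*=-X\}$ and $\fa=\sum_a\R h_a$. Let $G$ be the simply connected group with Lie algebra $\fg$, and let $G_\pm$, $H$, $G_\fu$ be the subgroups belonging to $\fn_\pm$, $\fh$, $\fu$. The fundamental representation $V_a$ carries a $G_\fu$-invariant Hermitian product, and $v_a$ is a unit highest weight vector. For $w$ in the Weyl group, $\dot w\in G_\fu$ is a representative.

We use the following standard facts.
\begin{itemize}
\item[(F1)] Multiplication $G_\fu\times\exp\fa\times G_+\to G$ is a diffeomorphism, and $\fg=\fu\oplus\fa\oplus\fn_-$ (Iwasawa).
\item[(F2)] $G$ is the union of the sets $G_+\dot wHG_+$ (Bruhat).
\item[(F3)] If all $s_a\ne0$, then $\ad(\sum_as_af_a)$ is injective on $\fn_+$, see \cite{k1}.
\item[(F4)] The map $n\mapsto(nv_1,\dots,nv_r)$ is proper on $G_-$. Indeed, the stabilizer is trivial, and orbits of unipotent groups in affine varieties are closed \cite[Proposition 4.10]{b}.
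\item[(F5)] The zero set of a real analytic map is locally connected, and it is a countable union of analytic submanifolds, see \cite{bm}.
\end{itemize}

Define $\mu\in\fa$ by $\alpha_a(\mu)=\mu_a:=N_a+1$. The eigenvalues of $\ad\mu$ are integers, positive on $\fn_+$ and negative on $\fn_-$. Hence conjugation by $s^\mu=\exp(\mu\ln s)$ is well defined for $s\in\C\setminus\{0\}$. By \eqref{defm},
\[
m_a=(\omega_a-w_0\omega_a)(\mu).
\]
We identify $x\in\R^2$ with $z\in\C$, and write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. Integrals without a domain are over $\R^2$.

\section{Approximate solutions}\label{sec_app}
For $\e\in\R$, put $P_a^\e(z)=\prod_{j}(z-\e p_{aj})$, and let $\Phi_\e:\C\to G_-$ solve
\[
\Phi_\e^{-1}\Phi_\e'=F_\e:=\sum_aP_a^\e f_a,\qquad\Phi_\e(0)=1 .
\]
Since $\fn_-$ acts nilpotently on $V_a$, the vector $\Phi_\e(z)v_a$ is a polynomial in $(z,\e)$. Uniqueness for the differential equation gives
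\begin{equation}\label{scal}
\Phi_{s\e}(sz)=s^{-\mu}\Phi_\e(z)s^{\mu}
\end{equation}
for $s>0$, and for all complex $s\neq0$ when $\e=0$. Consequently,
\begin{equation}\label{hom}
\textrm{the weight $\lambda$ part of $\Phi_\e(z)v_a$ is homogeneous of degree $(\omega_a-\lambda)(\mu)$ in $(z,\e)$.}
\end{equation}
For $g\in G$ we set
\[
\psi_a=g\Phi_\e v_a,\qquad\sigma_a=\ln\|\psi_a\|^2,\qquad\varrho_a=4|P_a^\e|^2e^{-(K\sigma)_a}.
\]
Part (i) of the next lemma is the classical formula of Leznov and Saveliev \cite{ls}, see also \cite{k2}. The appearance of $w_0$ in this setting is known from \cite{klnw}.

\begin{lemma}\label{family}
(i) $\Delta\sigma_a=\varrho_a$.

\noindent(ii) $\Phi_0(1)\in G_+\dot w_0HG_+$.

\noindent(iii) There are constants $\kappa_a\ne0$ with the following property. If $g=e^\zeta e^\nu$, where $\zeta\in\fa$ and $\nu\in\fn_-$, then $\psi_a$ has degree $m_a$ in $z$, with leading coefficient $\kappa_ae^{(w_0\omega_a)(\zeta)}\dot w_0v_a$.
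\end{lemma}

\begin{proof}
(i) By (F1) we can write
\begin{equation}\label{iwa}
g\Phi_\e=ke^\xi n,\qquad k\in G_\fu,\quad\xi\in\fa,\quad n\in G_+,
\end{equation}
with factors smooth in $z$. Then $\psi_a=e^{\omega_a(\xi)}kv_a$, so $2\xi=\sum_b\sigma_bh_b$. We have $f_bv_a=0$ for $b\ne a$, $\|f_av_a\|=1$, and $nf_av_a\in f_av_a+\C v_a$. Hence the part of $\psi_a'=P^\e_ake^\xi nf_av_a$ orthogonal to $\psi_a$ has norm $|P_a^\e|e^{(\omega_a-\alpha_a)(\xi)}$. Now $\partial\bar\partial\ln\|\psi_a\|^2$ is the square of this norm divided by $\|\psi_a\|^2$. Therefore
\begin{equation}\label{rhoxi}
\Delta\sigma_a=4|P_a^\e|^2e^{-2\alpha_a(\xi)}=\varrho_a .
\end{equation}

(ii) By (F2), $\Phi_0(1)\in G_+\dot wHG_+$ for some $w$. Then $\Phi_0(1)v_a$ is a nonzero multiple of $\dot wv_a$ plus vectors of higher weight. By \eqref{hom}, $\Phi_0(z)v_a$ has degree $(\omega_a-w\omega_a)(\mu)$. Take $g=1$ and $\e=0$. Since $|\nabla\sigma_a|=O(|z|^{-1})$, part (i) shows that $\varrho_a$ is integrable. By its definition, $\varrho_a$ is comparable to $|z|^{2(w\alpha_a)(\mu)-2}$ at infinity. So $w\alpha_a$ is a negative root for every $a$, and $w=w_0$.

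(iii) In \eqref{hom}, the largest degree is $m_a$, and it occurs only for the lowest weight. So the coefficient of $z^{m_a}$ in $\Phi_\e(z)v_a$ is a multiple of $\dot w_0v_a$ and does not depend on $\e$. It is nonzero by (ii), and it is fixed by $e^\nu$.
\end{proof}

From now on $g=e^\zeta e^\nu$ as in (iii). Then
\begin{equation}\label{defc}
\sigma_a=2m_a\ln|z|+c_a+o(1)\quad\textrm{as}\ |z|\to\infty,\qquad c_a=2\ln|\kappa_a|+2(w_0\omega_a)(\zeta).
\end{equation}
The map $\zeta\mapsto c$ is an affine bijection of $\fa$ onto $\R^r$. We use $(c,\nu)\in\R^r\times\fn_-$ as parameters, and our approximate solutions are the densities $\varrho=\varrho^{\e,c,\nu}$.

The function $\langle z\rangle^{-2m_a}\|\psi_a\|^2$ is positive and real analytic on the Riemann sphere, jointly with $(\e,c,\nu)$. By \eqref{defm},
\begin{equation}\label{decay}
\langle z\rangle^{2N_{a^*}+4}\varrho_a^{\e,c,\nu}(z)\ \textrm{is real analytic on}\ (\C\cup\{\infty\})\times\R\times\R^r\times\fn_- .
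\end{equation}
For $\e=0$, the functions $U_a=\ln\varrho_a$ solve \eqref{toda}, and \eqref{scal} gives
\begin{equation}\label{rot}
\varrho^{0,c,\nu}(e^{\ii\theta}z)=\varrho^{0,c,\nu_\theta}(z),\qquad\nu_\theta:=\Ad(e^{\ii\theta\mu})\nu .
\end{equation}
We give $\R^r\times\fn_-$ a product Euclidean structure that is invariant under $\nu\mapsto\nu_\theta$. The generator $\nu\mapsto[\ii\mu,\nu]$ of this action is invertible on $\fn_-$. So an invariant function has zero $\nu$-derivative at $\nu=0$.

Finally, replace $g$ by $e^{sY}g$ with $Y\in\fg$, and differentiate $\sigma$ at $s=0$. We obtain the functions
\[
\phi^Y_a=2\operatorname{Re}\frac{\langle Y\psi_a,\psi_a\rangle}{\|\psi_a\|^2},
\]
which are smooth on the Riemann sphere and solve
\begin{equation}\label{lin}
\Delta\phi+\varrho K\phi=0\quad\textrm{in}\ \R^2 .
\end{equation}
They vanish identically for $Y\in\fu$. By Lemma \ref{family}-(iii),
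\begin{equation}\label{infty}
\phi_a^Y(\infty)=2(w_0\omega_a)(Y)\ \ \textrm{for}\ Y\in\fa,\qquad\phi^Y(\infty)=0\ \ \textrm{for}\ Y\in\fn_- .
\end{equation}

\section{Linearized operator}\label{sec_lin}
\subsection{Function spaces}
Let $\cX$ be the Banach space of continuous maps $q:\R^2\to\R^r$ with $\|q\|=\sup\langle x\rangle^3|q(x)|<\infty$. Put
\[
\cN q(x)=\frac1{2\pi}\int\ln|x-y|\,q(y)\,\mathrm{d}y,\qquad\cB(q,q')=\int(q,\cN q')_K\,\mathrm{d}x .
\]
The elementary estimates for logarithmic potentials give
\begin{equation}\label{pot}
\Big|\cN q-\frac{\int q}{2\pi}\ln\langle x\rangle\Big|+|\nabla\cN q|\le C\|q\|,\qquad\lim_{|x|\to\infty}\Big(\cN q-\frac{\int q}{2\pi}\ln\langle x\rangle\Big)=0 .
\end{equation}
In particular, $\cB$ is a bounded symmetric bilinear form on $\cX$. We do not require $\int q=0$, so $\cN q$ may grow logarithmically.

By \eqref{decay}, $\varrho^{\e,c,\nu}$ depends smoothly on its parameters as an element of $\cX$. A harmonic function of logarithmic growth is constant, so \eqref{defc} and \eqref{pot} yield
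\begin{equation}\label{rep}
\sigma=c+\cN\varrho,\qquad\int\varrho=4\pi m,\qquad\phi^Y=\phi^Y(\infty)+\cN\Delta\phi^Y .
\end{equation}

Let $\mathcal{O}$ be the open set of $q\in\cX$ with $|(K(\int q-4\pi m))_a|<\pi$ for all $a$. For $q\in\mathcal{O}$, $c\in\R^r$ and $\e,t\in\R$, define
\begin{align*}
R_a&=4|P_a^\e|^2\exp\big(-(Kc+K\cN q)_a\big),\\
\cF(\e,t,c,q)&=q-R+t\,R\,KR,\\
J(\e,t,c,q)&=-\frac12\cB(q,q)-\sum_ad_a\int R_a+\frac t2\int(R,R)_K .
\end{align*}
By \eqref{defm} and \eqref{pot}, $R=O(\langle x\rangle^{-7/2})$ locally uniformly in $(\e,c,q)$. Each derivative in $q$ costs only a logarithmic factor. Hence $R$ and $\cF$ are smooth maps into $\cX$, and $J$ is smooth. Direct differentiation gives
\begin{equation}\label{dJ}
\partial_qJ[\dot q]=-\cB(\cF,\dot q),\qquad\partial_cJ[\dot c]=\Big(\int(q-\cF),\dot c\Big)_K .
\end{equation}

\begin{lemma}\label{basic}
(i) Let $\e>0$ and $\cF(\e,\e^2,c,q)=0$. Then $u_a(x)=\ln(\e^2R_a(\e x))$ is a non-topological solution of \eqref{cs}, with fluxes $M=\int q$.

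\noindent(ii) We have $\cF(\e,0,c,\varrho^{\e,c,\nu})=0$, and there is a constant $C_\e$, independent of $(c,\nu)$, such that
\[
J(\e,0,c,\varrho^{\e,c,\nu})=C_\e+4\pi(m,c)_K .
\]
\end{lemma}

\begin{proof}
(i) We have $\Delta u_a=4\pi\sum_j\delta_{p_{aj}}-\e^2(Kq)_a(\e x)$. The equation $\cF=0$ says that $\e^2q_b(\e x)=e^{u_b}(1-\sum_lK_{bl}e^{u_l})$. This gives \eqref{cs} and the fluxes, and $u$ is smooth away from the vortex points by elliptic regularity. The behavior at infinity follows from \eqref{pot}, and $\beta_a>7/4$ because $q\in\mathcal{O}$.

(ii) By \eqref{rep}, $R=\varrho^{\e,c,\nu}$ when $q=\varrho^{\e,c,\nu}$. So $\cF=0$ along the family. By \eqref{dJ}, the differential of $J$ along the family is $4\pi(m,\mathrm{d}c)_K$.
\end{proof}

\subsection{Projection and linearized operator}
Let $\nu_1,\dots,\nu_D$ be real linear coordinates on $\fn_-$, where $D=\dim\fg-r$. Put
\[
Z_i=Z_i^{\e,c,\nu}=\partial_{\nu_i}\varrho^{\e,c,\nu}.
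\]
By \eqref{rep}, $\cN Z_i=\phi^{Y_i}$, where the elements $Y_i=(\partial_{\nu_i}g)g^{-1}$ form a real basis of $\fn_-$. So the $Z_i$ correspond to solutions of \eqref{lin} that vanish at infinity. No orthogonality condition will be attached to the solutions $\phi^Y$ with $Y\in\fa$.

At $\e=t=0$ and $q=\varrho=\varrho^{0,c,\nu}$, the derivative of $\cF$ in $q$ is
\[
\mathbb{L}\chi=\chi+\varrho K\cN\chi .
\]
It is symmetric with respect to $\cB$, since
\[
\cB(\mathbb{L}\chi,\chi')=\cB(\chi,\chi')+\sum_ad_a\int\varrho_a(K\cN\chi)_a(K\cN\chi')_a .
\]

\begin{theorem}\label{invert}
Let $\e=0$, and let $(c,\nu)$ be arbitrary. Then the matrix $\cB(Z_i,Z_j)$ is negative definite, and
\[
(\chi,\ell)\longmapsto\Big(\mathbb{L}\chi-\sum_i\ell_iZ_i,\ \big(\cB(\chi,Z_j)\big)_{j}\Big)
\]
is an isomorphism of $\cX\times\R^D$.
\end{theorem}

\section{Invertibility of the linearized operator}\label{sec_inv}
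In this section $\e=0$, and we write $\Phi=\Phi_0$ and $F=F_0$. We shall turn a bounded solution of \eqref{lin} into a $\fg$-valued map adapted to the subalgebras
\[
\fn(z)=\Ad(\Phi(z))\fn_+,\qquad\fb(z)=\Ad(\Phi(z))\fb_+ .
\]
The following Liouville theorem describes such maps.

\begin{lemma}\label{liou}
Let $S:\C\to\fg$ be smooth and bounded, with $\bar\partial S\in\fn(z)$ and $\partial S\in\fb(z)$. Then there is $Y\in\fg$ such that $S(z)-Y\in\fn(z)$ for all $z$.
\end{lemma}

\begin{proof}
\textit{Step 1}. We first collect some properties of $\fn(z)$. By \eqref{scal},
\begin{equation}\label{equi}
\Ad(s^\mu)\fn(sz)=\fn(z),\qquad\Ad(s^\mu)\fb(sz)=\fb(z).
\end{equation}
By \eqref{scal} and Lemma \ref{family}-(ii), there is $n\in G_+$ such that, for $z\ne0$,
\[
\fn(z)=\Ad(z^{-\mu}nz^\mu)\fn_-,\qquad\fb(z)=\Ad(z^{-\mu}nz^\mu)\fb_- .
\]
Since also $\Phi(z)\in G_-$, we get for $z\ne0$ and for both signs
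\begin{equation}\label{trans}
\fg=\fb_\pm\oplus\fn(z),\qquad\fn_\pm\cap\fb(z)=0 .
\end{equation}
Let $\pi_z^\pm$ be the projection onto $\fb_\pm$ along $\fn(z)$. Then $\pi^-_z$ is bounded near $0$. Moreover $\pi_z^+$ is bounded near $\infty$, because $z^{-\mu}nz^\mu\to1$ there.

If $y$ is smooth with values in $\fn_+$, then
\[
\bar\partial(\Ad(\Phi)y)=\Ad(\Phi)\bar\partial y\in\fn(z),\qquad\partial(\Ad(\Phi)y)=\Ad(\Phi)(\partial y+[F,y])\in\fb(z).
\]
So the two inclusions in the hypothesis persist when a smooth section of $\fn(z)$ is added to $S$.

\medskip
\noindent\textit{Step 2}. We expand $S=\sum_{l\in\mathbb{Z}}S_l$, where
\[
S_l(z)=\frac1{2\pi}\int_0^{2\pi}e^{-\ii l\theta}\Ad(e^{\ii\theta\mu})S(e^{\ii\theta}z)\,\mathrm{d}\theta .
\]
By \eqref{equi}, each $S_l$ satisfies the hypotheses of the lemma. Fix $l$, and take the sign $+$ if $l>0$ and the sign $-$ if $l\le0$. Put $T=\pi_z^\pm S_l$ for $z\ne0$. By Step 1, $\bar\partial T\in\fb_\pm\cap\fn(z)=0$ and $\partial T\in\fb(z)$. By \eqref{equi},
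\begin{equation}\label{mode}
\Ad(e^{\ii\theta\mu})T(e^{\ii\theta}z)=e^{\ii l\theta}T(z).
\end{equation}
Hence the $\fh$-component of the holomorphic map $T$ is $z^l$ times a constant vector. It is bounded near $\infty$ if $l>0$, and near $0$ if $l\le0$. In every case it is constant. Therefore $\partial T\in\fn_\pm\cap\fb(z)$, which is zero by \eqref{trans}.

So $T$ is a constant $Y_{(l)}\in\fg$. By \eqref{mode}, $[\mu,Y_{(l)}]=lY_{(l)}$, so only finitely many $Y_{(l)}$ are nonzero. Their sum $Y$ has the required property for $z\neq0$, and also at $z=0$ by continuity.
\end{proof}

\begin{lemma}\label{nondeg}
Every bounded solution of \eqref{lin} equals $\phi^Y$ for exactly one $Y\in\fa\oplus\fn_-$.
\end{lemma}

\begin{proof}
\textit{Step 1}. We differentiate the frame $k$ of \eqref{iwa}. Put
\[
E=\sum_az^{N_a}e^{-\alpha_a(\xi)}f_a .
\]
From $\bar\partial(g\Phi)=0$ and $\partial(g\Phi)=g\Phi F$ we obtain $k^{-1}\bar\partial k\in-\bar\partial\xi+\fn_+$ and $k^{-1}\partial k\in E+\fb_+$. Since $k^{-1}\partial k=-(k^{-1}\bar\partial k)^*$, it follows that
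\[
k^{-1}\partial k=\partial\xi+E,\qquad k^{-1}\bar\partial k=-\bar\partial\xi-E^* .
\]
Let $\mathcal{D}=\partial+\ad(\partial\xi+E)$ and $\bar{\mathcal{D}}=\bar\partial-\ad(\bar\partial\xi+E^*)$. For any smooth $y:\C\to\fg$,
\[
\partial(\Ad(k)y)=\Ad(k)\mathcal{D}y,\qquad\bar\partial(\Ad(k)y)=\Ad(k)\bar{\mathcal{D}}y,\qquad(\bar{\mathcal{D}}y)^*=\mathcal{D}(y^*).
\]

\medskip
\noindent\textit{Step 2}. Let $\phi$ be a bounded solution of \eqref{lin}, and put $\eta=\sum_a\phi_ah_a$. Using $\partial E^*=-[\partial\xi,E^*]$ and \eqref{rhoxi}, we find
\[
\bar{\mathcal{D}}\partial\eta=\frac14\Delta\eta+[\partial\eta,E^*],\qquad
\mathcal{D}[\eta,E^*]=[\partial\eta,E^*]-\frac14\sum_a\varrho_a(K\phi)_ah_a .
\]
These are equal by \eqref{lin}. Hence the form
\[
\Ad(k)\big(\partial\eta\,\mathrm{d}z+[\eta,E^*]\,\mathrm{d}\bar z\big)
\]
is closed. We write it as $\Ad(g)\,\mathrm{d}S$.

By \eqref{rhoxi} and \eqref{decay}, $|E|=O(|z|^{-2})$. The function $\phi(1/z)$ is bounded and has bounded Laplacian near $z=0$, so it extends there as a $C^1$ function. Thus $|\nabla\phi|=O(|z|^{-2})$. Integrating along rays, we see that $S$ is bounded. Since $g^{-1}k=\Phi n^{-1}e^{-\xi}$, we have $\partial S\in\fb(z)$ and $\bar\partial S\in\fn(z)$. By Lemma \ref{liou}, after subtracting a constant from $S$,
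\[
s:=\Ad(k^{-1}g)S\in\fn_+,\qquad\mathcal{D}s=\partial\eta,\qquad\bar{\mathcal{D}}s=[\eta,E^*].
\]

Put $y=\eta-s-s^*$. We have $\mathcal{D}(s^*)=[E,\eta]$ and $\mathcal{D}\eta=\partial\eta+[E,\eta]$, so $\mathcal{D}y=0$. As $y^*=y$, also $\bar{\mathcal{D}}y=0$. Hence $\Ad(k)y$ is a constant, which we call $2Y$. Then
\[
\phi_a=\langle yv_a,v_a\rangle=2\langle Ykv_a,kv_a\rangle=\phi_a^Y .
\]
By (F1), we may remove the $\fu$-component of $Y$ and assume that $Y\in\fa\oplus\fn_-$.

\medskip
\noindent\textit{Step 3}. To prove uniqueness, suppose that $\phi^Y\equiv0$, and put $y=\Ad(k^{-1})(Y+Y^*)$. Write $y=\sum_jy_j$ according to the height of the roots. We have $\omega_a(y_0)=\phi_a^Y$, so $y_0=0$. The equation $\mathcal{D}y=0$ reads
\[
\partial y_j+[\partial\xi,y_j]+[E,y_{j+1}]=0 .
\]
By (F3) and induction, $y_j=0$ on $\C\setminus\{0\}$ for all $j\ge0$. Since $y^*=y$, we get $y=0$. So $Y\in\fu$, and $Y=0$ if $Y\in\fa\oplus\fn_-$.
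\end{proof}

\noindent\textbf{Proof of Theorem \ref{invert}.}
Clearly $\mathbb{L}Z_i=0$. We have $Z_i=\Delta\phi^{Y_i}$, and $\phi^{Y_i}$ is smooth on the sphere and vanishes at infinity. Hence
\[
\cB(Z_i,Z_j)=-\sum_{a,b}d_aK_{ab}\int\nabla\phi_a^{Y_i}\cdot\nabla\phi_b^{Y_j}.
\]
The $\phi^{Y_i}$ are linearly independent by Lemma \ref{nondeg}, so this matrix is negative definite.

Next we show that the $Z_i$ span $\ker\mathbb{L}$. Let $\mathbb{L}\chi=0$, so that $\phi=\cN\chi$ solves \eqref{lin}. For $Y\in\fa$, the equation \eqref{lin} for $\phi$ and for $\phi^Y$ gives
\[
\int(\chi,\phi^Y)_K=-\sum_ad_a\int\varrho_a(K\phi)_a(K\phi^Y)_a=\int(\phi,\Delta\phi^Y)_K=\cB(\chi,\Delta\phi^Y).
\]
By \eqref{rep}, the left side also equals $(\int\chi,\phi^Y(\infty))_K+\cB(\chi,\Delta\phi^Y)$. By \eqref{infty}, $\phi^Y(\infty)$ ranges over all of $\R^r$. Therefore $\int\chi=0$, and $\phi\to0$ at infinity by \eqref{pot}. Now Lemma \ref{nondeg} and \eqref{infty} show that $\phi=\phi^Y$ with $Y\in\fn_-$. Thus $\chi$ is a combination of the $Z_i$.

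By \eqref{decay}, \eqref{pot} and the Arzel\`a--Ascoli theorem, the operator in the statement is a compact perturbation of the identity. So it suffices to prove that it is injective. Let $(\chi,\ell)$ lie in its kernel. Pairing $\mathbb{L}\chi=\sum_i\ell_iZ_i$ with $Z_j$ and using the symmetry of $\mathbb{L}$, we get $\ell=0$. Then $\chi$ lies in the span of the $Z_i$ and is $\cB$-orthogonal to it. Hence $\chi=0$.\hfill$\square$

\section{Reduced energy}\label{sec_red}
We define
\[
\Psi(c,\nu)=\frac12\int\big(\varrho^{0,c,\nu},\varrho^{0,c,\nu}\big)_K\,\mathrm{d}x .
\]
This function is comparable to $\|\varrho^{0,c,\nu}\|_{L^2}^2$, and it does not depend on the position of the vortex points. It is real analytic by \eqref{decay}, and it is invariant under $\nu\mapsto\nu_\theta$ by \eqref{rot}.

\begin{lemma}\label{reduce}
Let $\cK\subset\R^r\times\fn_-$ be a closed ball centered at the origin. For small $\e>0$, there are a smooth function $\Psi_\e$ on $\cK$ and elements $q^{\e,c,\nu}\in\mathcal{O}$, $(c,\nu)\in\cK$, with the following properties.

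\noindent(i) $\Psi_\e\to\Psi$ in $C^1(\cK)$, and $\|q^{\e,c,\nu}-\varrho^{\e,c,\nu}\|=O(\e^2)$ uniformly on $\cK$.

\noindent(ii) If $\partial_\nu\Psi_\e(c,\nu)=0$, then $q=q^{\e,c,\nu}$ satisfies $\cF(\e,\e^2,c,q)=0$. If in addition $\partial_c\Psi_\e(c,\nu)=(\gamma,\cdot)_K$, then $\int q=4\pi m+\e^2\gamma$.

\noindent(iii) If all $p_{aj}=0$, then $\Psi_\e$ is invariant under $\nu\mapsto\nu_\theta$.
\end{lemma}

\begin{proof}
We treat $\e$ and $t$ as independent parameters, and consider
\begin{equation}\label{proj}
\cF(\e,t,c,\varrho^{\e,c,\nu}+\chi)=\sum_i\ell_iZ_i^{\e,c,\nu},\qquad\cB(\chi,Z_j^{\e,c,\nu})=0,\quad1\le j\le D .
\end{equation}
For $t=0$, the pair $(\chi,\ell)=(0,0)$ is a solution by Lemma \ref{basic}-(ii). By Theorem \ref{invert} and the implicit function theorem, \eqref{proj} has a unique small solution $(\chi,\ell)$ for small $(\e,t)$ and for $(c,\nu)$ in a neighborhood of $\cK$. It is smooth in $(\e,t,c,\nu)$ and vanishes at $t=0$. So $\chi$ and $\partial_\nu\chi$ are $O(t)$. Put
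\[
I(\e,t,c,\nu)=J(\e,t,c,\varrho^{\e,c,\nu}+\chi),\qquad\Psi_\e=\frac{I(\e,\e^2,\cdot)-I(\e,0,\cdot)}{\e^2},
\]
and let $q^{\e,c,\nu}=\varrho^{\e,c,\nu}+\chi$, taken at $t=\e^2$.

(i) Since $I$ is smooth, $\Psi_\e\to\partial_tI(0,0,\cdot)$ in $C^1(\cK)$. At $t=0$ we have $\partial_qJ=0$ by \eqref{dJ}. Hence $\partial_tI(0,0,\cdot)=\Psi$.

(ii) By Lemma \ref{basic}-(ii),
\begin{equation}\label{expI}
I(\e,\e^2,c,\nu)=C_\e+4\pi(m,c)_K+\e^2\Psi_\e(c,\nu).
\end{equation}
By \eqref{dJ} and \eqref{proj},
\[
\partial_{\nu_j}I=-\sum_i\ell_i\,\cB(Z_i,Z_j+\partial_{\nu_j}\chi).
\]
For small $\e$ this matrix is invertible, by Theorem \ref{invert}. So $\partial_\nu\Psi_\e=0$ forces $\ell=0$, that is, $\cF=0$. At such a point \eqref{dJ} gives $\partial_cI=(\int q,\cdot)_K$. Comparing with \eqref{expI}, we obtain the value of $\int q$.

(iii) In this case $P_a^\e=z^{N_a}$, so $J$, $\cB$ and the norm of $\cX$ are invariant under rotations of the plane. By \eqref{rot}, a rotation carries the problem \eqref{proj} at $(c,\nu)$ to the problem at $(c,\nu_\theta)$. The uniqueness of the small solution gives the claim.
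\end{proof}

The next lemma is the key to both theorems.

\begin{lemma}\label{proper}
Suppose that $N_a\ge1$ for at least one $a$. If $c$ and $\Psi(c,\nu)$ are bounded, then so is $\nu$.
\end{lemma}

\begin{proof}
Let $\varrho=\varrho^{0,c,\nu}$. In this proof, $C$ depends only on $K$, on the numbers $N_a$, and on the bounds for $c$ and $\Psi$. In particular $\|\varrho\|_{L^2}\le C$, and $\int\varrho=4\pi m$. Put
\[
\Lambda_a=\int\varrho_a(y)\ln(1+|y|)\,\mathrm{d}y\ge0 .
\]
For $|x|\le1$ and all $y\ne x$,
\[
\big|\ln|x-y|-\ln(1+|y|)\big|\le\ln3+\ln^+\frac1{|x-y|}.
\]
By \eqref{rep} and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{loc}
\Big|\int\varrho_a\ln|y|\,\mathrm{d}y-\Lambda_a\Big|\le C,\qquad\sup_{|x|\le1}\Big|\sigma_a(x)-\frac{\Lambda_a}{2\pi}\Big|\le C .
\end{equation}

\medskip
\noindent\textit{Step 1}. We bound $\Lambda_a$ when $N_a\ge1$. At $\e=t=0$ we have $J=-\frac12\cB(\varrho,\varrho)-4\pi\sum_ad_am_a$ along the family. So Lemma \ref{basic}-(ii) shows that $\cB(\varrho,\varrho)+8\pi(m,c)_K$ does not depend on $(c,\nu)$. Multiply the relation
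\[
\ln\varrho_a=\ln(4|x|^{2N_a})-(Kc+K\cN\varrho)_a
\]
by $d_a\varrho_a$, integrate, and sum over $a$. We obtain the entropy identity
\begin{equation}\label{entropy}
\sum_ad_a\int\varrho_a\ln\varrho_a=2\sum_ad_aN_a\int\varrho_a\ln|x|+4\pi(m,c)_K+\textrm{const},
\end{equation}
where the constant does not depend on $(c,\nu)$. Since $s\ln s\le s^2$, the left side is at most $C$. By \eqref{loc}, $\sum_ad_aN_a\Lambda_a\le C$. Hence $\Lambda_a\le C$ whenever $N_a\ge1$.

\medskip
\noindent\textit{Step 2}. We propagate the bound along the Dynkin diagram. By \eqref{loc},
\[
\varrho_a(x)\ge C^{-1}|x|^{2N_a}e^{-(K\Lambda)_a/2\pi}\quad\textrm{for}\ |x|\le1 .
\]
Since $\int\varrho_a=4\pi m_a$, we get $(K\Lambda)_a\ge-C$, that is,
\[
\sum_{b\ne a}|K_{ab}|\Lambda_b\le2\Lambda_a+C .
\]
The diagram is connected, so Step 1 implies that $\Lambda_b\le C$ for every $b$.

By \eqref{loc} again, $\sigma_b(0)=\ln\|e^\zeta e^\nu v_b\|^2$ is bounded for every $b$. As $\zeta$ is bounded, (F4) shows that $\nu$ is bounded.
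\end{proof}

For $\gamma\in(0,\infty)^r$, we put
\[
W_\gamma(c,\nu)=\Psi(c,\nu)-(\gamma,c)_K .
\]

\begin{lemma}\label{radial}
$W_\gamma(c,0)\to+\infty$ as $|c|\to\infty$, locally uniformly in $\gamma\in(0,\infty)^r$.
\end{lemma}

\begin{proof}
Let $s=\min_be^{\alpha_b(\zeta)/\mu_b}$, and let $b$ be an index at which the minimum is attained. By \eqref{hom}, the part of $e^{-\omega_a(\zeta)}\psi_a$ of weight $\omega_a-\sum_ln_l\alpha_l$ is a fixed vector times $\prod_l(e^{-\alpha_l(\zeta)}z^{\mu_l})^{n_l}$. This is bounded for $|z|\le s$, and the part of weight $\omega_a$ is $v_a$. Hence, for $|z|\le s$,
\[
\sigma_a=2\omega_a(\zeta)+O(1)\ \ \textrm{for all}\ a,\qquad\varrho_b\ge C^{-1}|z|^{2N_b}s^{-2\mu_b}.
\]
Therefore $\Psi(c,0)\ge C^{-1}s^{-2}$. By \eqref{defc}, $(Kc)_a+2\alpha_{a^*}(\zeta)$ is constant. Altogether,
\[
W_\gamma(c,0)\ge\sum_a\Big(C^{-1}e^{-2\alpha_a(\zeta)/\mu_a}+2d_{a^*}\gamma_{a^*}\alpha_a(\zeta)\Big)-C(1+|\gamma|).
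\]
Each term of the sum tends to $+\infty$ as $|\alpha_a(\zeta)|\to\infty$, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec_proof}
\noindent\textbf{Proof of Theorem \ref{thm1}.}
Fix any $c\in\R^r$. Suppose first that there is at least one vortex. By Lemma \ref{proper}, there is $L>0$ such that
\[
\min_{|\nu|=L}\Psi(c,\nu)>\Psi(c,0).
\]
Apply Lemma \ref{reduce} with a ball $\cK$ that contains $\{c\}\times\{|\nu|\le L\}$. For small $\e$, the minimum of $\Psi_\e(c,\cdot)$ over $\{|\nu|\le L\}$ is attained at an interior point $\nu_\e$. So $\partial_\nu\Psi_\e(c,\nu_\e)=0$. If there are no vortices, the same holds with $\nu_\e=0$, by Lemma \ref{reduce}-(iii).

In both cases, Lemma \ref{reduce}-(ii) and Lemma \ref{basic}-(i) give a non-topological solution $u^\e$. By Lemma \ref{reduce}-(i), its flux vector is $4\pi m+O(\e^2)$. Hence $\beta_a=N_{a^*}+2+O(\e^2)$ by \eqref{defm}. If $\nu_\e\to\nu$ along a subsequence, then
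\[
\e^{-2}e^{u^\e(\cdot/\e)}=R\to\varrho^{0,c,\nu}\quad\textrm{in}\ \cX,
\]
and $U=\ln\varrho^{0,c,\nu}$ solves \eqref{toda}. Since $\sup e^{u_a^\e}\to0$, infinitely many of the $u^\e$ are distinct.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
By Lemma \ref{reduce}-(ii) and Lemma \ref{basic}-(i), it is enough to find a critical point of
\[
W_{\gamma,\e}=\Psi_\e-(\gamma,c)_K
\]
in the interior of some fixed ball $\cK$.

\medskip
\noindent\textit{Step 1}. Suppose that the vortex points coincide, or that there are none. After a translation, all $p_{aj}=0$. By Lemma \ref{radial} and Lemma \ref{reduce}-(i), the function $W_{\gamma,\e}(\cdot,0)$ has an interior minimum on a fixed large ball, for all $\gamma$ in a given compact subset of $(0,\infty)^r$ and all small $\e$. By Lemma \ref{reduce}-(iii), this minimum point is a critical point of $W_{\gamma,\e}$. This proves the last assertion of the theorem.

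From now on we assume that there is at least one vortex. Let $\Gamma$ be the set of $\gamma\in(0,\infty)^r$ for which there is a bounded open set $\mathcal{U}\subset\R^r\times\fn_-$ with
\begin{equation}\label{deg}
\nabla W_\gamma\ne0\ \ \textrm{on}\ \partial\mathcal{U},\qquad\deg(\nabla W_\gamma,\mathcal{U},0)\ne0 .
\end{equation}
The set $\Gamma$ depends only on $K$ and the $N_a$. The conditions \eqref{deg} are stable under $C^1$ small perturbations of $W_\gamma$. Hence $\Gamma$ is open. Moreover, by Lemma \ref{reduce}-(i) and a finite covering of $\Gamma_0$, the function $W_{\gamma,\e}$ has a critical point for all $\gamma\in\Gamma_0$ and $\e<\e_0$. It remains to show that $\Gamma$ has full measure.

\medskip
\noindent\textit{Step 2}. Let $\mathcal{C}_\gamma$ be the set of critical points of $W_\gamma$. We claim that, for almost every $\gamma$, each connected component of $\mathcal{C}_\gamma$ is compact and $c$ is constant on it.

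By (F5), the set $\{\partial_\nu\Psi=0\}$ is a countable union of analytic submanifolds $\Sigma_l$. Define $\hat\gamma(c,\nu)\in\R^r$ by $\partial_c\Psi=(\hat\gamma,\cdot)_K$. Then $\mathcal{C}_\gamma$ is the union of the sets $\Sigma_l\cap\{\hat\gamma=\gamma\}$. On $\Sigma_l$ we have $\mathrm{d}\Psi=(\hat\gamma,\mathrm{d}c)_K$. Taking the exterior derivative, we get
\begin{equation}\label{iso}
(\mathrm{d}\hat\gamma(X),\mathrm{d}c(X'))_K=(\mathrm{d}\hat\gamma(X'),\mathrm{d}c(X))_K
\end{equation}
for all vectors $X,X'$ tangent to $\Sigma_l$ at the same point.

By Sard's theorem, almost every $\gamma$ is a regular value of all the maps $\hat\gamma|_{\Sigma_l}$. Fix such a $\gamma$. Then $\Sigma_l\cap\{\hat\gamma=\gamma\}$ is a manifold with countably many components. If $X$ is tangent to it, then $\mathrm{d}\hat\gamma(X)=0$, while $\mathrm{d}\hat\gamma(X')$ ranges over $\R^r$. So \eqref{iso} gives $\mathrm{d}c(X)=0$, and then $\mathrm{d}\Psi(X)=0$. Thus $c$ and $\Psi$ take only countably many values on $\mathcal{C}_\gamma$. Being continuous, they are constant on each connected component of $\mathcal{C}_\gamma$. The components are closed, and they are bounded by Lemma \ref{proper}. This proves the claim.

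\medskip
\noindent\textit{Step 3}. We show that every $\gamma\in(0,\infty)^r$ as in Step 2 belongs to $\Gamma$. By Lemma \ref{radial}, $W_\gamma(\cdot,0)$ has a minimum point $c_*$. By invariance, $(c,0)\in\mathcal{C}_\gamma$ if and only if $c$ is a critical point of $W_\gamma(\cdot,0)$. Let $\mathcal{C}_*$ be the component of $\mathcal{C}_\gamma$ that contains $(c_*,0)$. It is compact by Step 2, and it is open in $\mathcal{C}_\gamma$ by (F5). So it has a bounded open neighborhood $\mathcal{U}$ with $\overline{\mathcal{U}}\cap\mathcal{C}_\gamma=\mathcal{C}_*$. Since $c=c_*$ on $\mathcal{C}_*$, the only critical point of the form $(c,0)$ in $\overline{\mathcal{U}}$ is $(c_*,0)$. In particular, $c_*$ is an isolated critical point of $W_\gamma(\cdot,0)$.

To compute the degree, we add the generator of the rotations. This is a familiar device of equivariant degree theory, see \cite{iv}. For $0\le\tau\le1$, let
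\[
\mathcal{H}_\tau(c,\nu)=\Big(\nabla_cW_\gamma(c,(1-\tau)\nu),\ (1-\tau)\nabla_\nu W_\gamma(c,\nu)+\tau[\ii\mu,\nu]\Big).
\]
Then $\mathcal{H}_0=\nabla W_\gamma$ has no zero on $\partial\mathcal{U}$. By invariance, $\nabla_\nu W_\gamma$ is orthogonal to $[\ii\mu,\nu]$. So if $\tau>0$, a zero of $\mathcal{H}_\tau$ satisfies $\nu=0$ and $\nabla_cW_\gamma(c,0)=0$. The only such point in $\overline{\mathcal{U}}$ is $(c_*,0)$. Hence the homotopy is admissible.

The map $\mathcal{H}_1$ is the product of $\nabla_cW_\gamma(\cdot,0)$ and $\nu\mapsto[\ii\mu,\nu]$. The first factor has index $1$ at $c_*$, because $c_*$ is a minimum point and an isolated critical point, see \cite{a}. The second factor is invertible and complex linear, so it also has index $1$. Therefore $\deg(\nabla W_\gamma,\mathcal{U},0)=1$, and $\gamma\in\Gamma$. Thus $\Gamma$ has full measure, and the proof of Theorem \ref{thm2} is complete.\hfill$\square$

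\end{document}
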